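# NLS breathers, rogue waves, and the complex zeros of the Lyapunov determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The higher order Peregrine and Akhmediev breathers of the focusing Nonlinear Schrödinger (NLS) equation are built from a solution $\Omega$ of a Lyapunov equation. They are regular because $\det\Omega$ has no real zeros. We show that the complex zeros of $\det\Omega$ control their size. For every superposition of such breathers, of any order and with any parameters, the deviation from the plane wave is bounded pointwise by the sum of the Poisson kernels of these zeros. Single breathers attain the bound identically. It follows that the area of a rogue wave of order $n$ never exceeds $\pi n(n+1)$, and it tends to this value as $t\to\pm\infty$. The proof uses a subharmonic extension of $\log\det\Omega$.

## 1 Introduction

Peregrine's solution [1] of the focusing NLS equation

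$$i\,\mathfrak q_t+\mathfrak q_{xx}+2|\mathfrak q|^2\mathfrak q=0 \tag{1.1}$$

is $\mathfrak q=(1+p)e^{2it}$, where

$$p=-\frac{4(1+4it)}{1+4x^2+16t^2},\qquad |p|=\frac{2y_1}{x^2+y_1^2},\qquad y_1=\tfrac12\sqrt{1+16t^2}. \tag{1.2}$$

Its deviation from the background is thus $2\pi$ times the Poisson kernel of the pole $x=iy_1$. In particular, its *area* $\int|p|\,dx$ equals $2\pi$ at all times, although the wave itself fades away.

This solution is the first member of an infinite family [2, 3, 4]. Chvartatskyi and Müller-Hoissen [5] obtained that family, and the Akhmediev and Kuznetsov-Ma families, from a vectorial Darboux transformation with a Jordan block spectral matrix. They proved regularity by showing that the solution $\Omega$ of the associated Lyapunov equation is invertible for real $x$ and $t$.

Several quantitative results have appeared since. The maximal height at order $n$ is $2n+1$ (see [6], and [7] for the finite-gap analogue). Asymptotic descriptions exist for large internal parameters [8] and for fundamental rogue waves of large order [9]. Explicit expressions with all parameters have recently reached order seven [10]. Integral relations for the intensity were studied in [11], and a space-time integral was proposed for detecting the triangular number $n(n+1)/2$ [12]. A link between peaks and complex poles was conjectured in [13] and has been explored numerically [14]. We are not aware of an inequality, valid for all orders and parameters, that bounds the wave in terms of its poles or that bounds its area.

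The present work supplies both. Consider any superposition of (higher order) Peregrine and Akhmediev breathers, of total order $n$. Let $z_j$ be the zeros of $\det\Omega$ in the upper half of the complex $x$-plane, at a fixed time. We prove that

$$\big|\mathfrak q(x,t)-(-1)^ne^{2it}\big|\le\sum_j\frac{2\,\mathrm{Im}\,z_j}{|x-z_j|^2}\qquad\text{for all real }x \tag{1.3}$$

(Theorem 3.1). For every rogue wave of order $n$, we deduce the sharp area law

$$\sup_t\int_{\mathbb R}\big|\mathfrak q-(-1)^ne^{2it}\big|\,dx=\lim_{t\to\pm\infty}\int_{\mathbb R}\big|\mathfrak q-(-1)^ne^{2it}\big|\,dx=\pi n(n+1) \tag{1.4}$$

(Theorem 3.5). Hence the constant in (1.3) cannot be lowered at any order.

The proof uses three known ideas.

- Determinants of size $2n$, in particular double Wronskians, are a standard way to write these solutions [3, 15].
- The determinant identity in Proposition 2.2 is the one behind Wronskian solutions of the two-dimensional Toda equation [16].
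- Comparing normal derivatives with a harmonic majorant is the classical route to Bernstein inequalities [17]. See [18, 19] for rational functions, and [20] for quaternionic polynomials.

The new step is to extend $\log\det\Omega$ to a subharmonic function whose normal derivative is a component of the deviation of $\mathfrak q$ from its background.

Section 2 constructs this extension, and Section 3 derives the bounds. Section 4 discusses their scope. Two auxiliary results are proved in the appendices.

## 2 Darboux transformation and a subharmonic extension

A bar denotes complex conjugation, and $\dagger$ denotes Hermitian conjugation. We start from the following result of [5, Section 3]. Let $Q$ be an $n\times n$ matrix with spectrum in the open right half-plane. Let the $n\times2$ matrix $\eta=(\eta_1,\eta_2)$ solve

$$\eta_x=-\tfrac12Q\eta J+\eta A,\qquad \eta_t=iQ\eta_x,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad A=\begin{pmatrix}0&-1\\1&0\end{pmatrix}, \tag{2.1}$$

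and let $\Omega$ be the unique solution of

$$Q\Omega+\Omega Q^\dagger=\eta\eta^\dagger. \tag{2.2}$$

Then $\mathfrak q=(1-\eta_1^\dagger\Omega^{-1}\eta_2)e^{2it}$ solves (1.1) wherever $\Omega$ is invertible. Note that (2.1) implies $\eta_{xx}=(\frac14Q^2-I)\eta$.

Throughout, $Q$ is block-diagonal, with lower triangular Jordan blocks $Q_k$ of sizes $n_k$ and pairwise different eigenvalues $q_k$. We assume that the first entry of $\eta_1$ in the $k$-th block is

- a non-constant linear function of $x$, if $q_k=2$;
- of the form $c_+e^{\lambda_kx}+c_-e^{-\lambda_kx}$ with $c_+c_-\ne0$ and $\lambda_k=\frac12\sqrt{q_k^2-4}$, if $q_k\neq2$.

These conditions do not depend on $t$. A single block gives the $n$-th order Peregrine ($q=2$), Akhmediev ($0<q<2$) or Kuznetsov-Ma ($q>2$) breather of [5], with all its parameters. Several blocks give their nonlinear superpositions.

The matrix $\Omega=\int_0^\infty e^{-sQ}\eta\eta^\dagger e^{-sQ^\dagger}ds$ is positive definite. Otherwise the row vectors annihilating all $Q^l\eta$ would form a non-zero $Q$-invariant space. This space would contain a left eigenvector of $Q$, so the first row of some block of $\eta$ would vanish at a point. That row solves a closed linear system, so it would vanish identically, contrary to our assumption.

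We set

$$\tau=\det\Omega,\qquad m=\tau_x/\tau,\qquad B=\eta^\dagger\Omega^{-1}\eta,\qquad p=(-1)^n\,\mathfrak q\,e^{-2it}-1 .$$

Then $|p|$ is the left hand side of (1.3). The function $\tau$ extends to an entire function of $x$.

Differentiating (2.2) and using uniqueness gives $\Omega_x=-\frac12\eta J\eta^\dagger$, so $m=\frac12(B_{22}-B_{11})$. Also $\mathrm{tr}\,B=2\,\mathrm{Re}\,\mathrm{tr}\,Q$ by (2.2). Hence

$$B_{11}=\mathrm{Re}\,\mathrm{tr}\,Q-m,\qquad B_{22}=\mathrm{Re}\,\mathrm{tr}\,Q+m,\qquad B_{12}=\overline{B_{21}}=1-(-1)^n(1+p). \tag{2.3}$$

From (2.1) and (2.2) we obtain

$$(B_{11})_x=\big(\tfrac12BJB-\tfrac12B^2+BA+A^\dagger B\big)_{11}=1-|1-B_{12}|^2 .$$

This is the familiar relation

$$m_x=|\mathfrak q|^2-1=|p|^2+2\,\mathrm{Re}\,p. \tag{2.4}$$

In particular, the zeros of $\tau$ are exactly the poles of the analytically continued intensity.

Next we double the linear system, by setting

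$$\hat\eta=\begin{pmatrix}\eta\\-\bar\eta A\end{pmatrix}=\begin{pmatrix}\eta_1&\eta_2\\-\bar\eta_2&\bar\eta_1\end{pmatrix},\qquad \hat Q=\begin{pmatrix}Q&0\\0&-\bar Q\end{pmatrix}.$$

Since $JA=-AJ$, we have $\hat\eta_x=-\frac12\hat Q\hat\eta J+\hat\eta A$. The antilinear map

$$v=\begin{pmatrix}v'\\v''\end{pmatrix}\longmapsto\tilde v=\begin{pmatrix}-\bar v''\\\bar v'\end{pmatrix}\qquad(v',v''\in\mathbb C^n)$$

squares to $-1$, anticommutes with $\hat Q$, and sends the first column of $\hat\eta$ to the second.

**Proposition 2.1.** *Let $W=(\hat\eta,\partial_x\hat\eta,\dots,\partial_x^{n-1}\hat\eta)$. Then $\det W=c\,\tau$, where $c\ne0$ does not depend on $x$. In the unique expansion $\partial_x^n\hat\eta=\sum_{l<n}(\partial_x^l\hat\eta)\,w_l$ with $2\times2$ matrices $w_l$, the top coefficient is*

$$w:=w_{n-1}=\frac12\begin{pmatrix}m-i\nu&p\\-\bar p&m+i\nu\end{pmatrix},\qquad\nu=\mathrm{Im}\,\mathrm{tr}\,Q. \tag{2.5}$$

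*Proof.* Let $U=A-\frac12\lambda J$ and write $U^l=\sum_j\lambda^jc_{l,j}$. By induction, $\partial_x^l\hat\eta=\sum_j\hat Q^j\hat\eta\,c_{l,j}$. The matrix $c_{l,l}=(-J/2)^l$ is invertible. So $W$ is the product of

$$K=(\hat\eta,\hat Q\hat\eta,\dots,\hat Q^{n-1}\hat\eta)$$

with an invertible block triangular matrix.

We write $\equiv$ for equality modulo terms $\hat Q^j\hat\eta\,C$, where $j\le n-2$ and $C$ is a $2\times2$ matrix. By Proposition A.1, $K$ is invertible and

$$\hat Q^n\hat\eta\equiv-\hat Q^{n-1}\hat\eta\,d,\qquad d=(\mathrm{tr}\,Q^\dagger)\,I-B .$$

Now use $U^2=(\frac14\lambda^2-1)I$. For even $n$,

$$\partial_x^{n-1}\hat\eta\equiv-2^{1-n}\hat Q^{n-1}\hat\eta J,\qquad\partial_x^n\hat\eta\equiv-2^{-n}\hat Q^{n-1}\hat\eta\,d,$$

so that $w=\frac12Jd$. For odd $n$,

$$\partial_x^{n-1}\hat\eta\equiv2^{1-n}\hat Q^{n-1}\hat\eta,\qquad\partial_x^n\hat\eta\equiv2^{1-n}\hat Q^{n-1}\hat\eta\,(\tfrac12dJ+A),$$

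so that $w=\frac12dJ+A$. In both cases (2.3) yields (2.5). Finally, $\partial_x\log\det W=\mathrm{tr}\,w=m$. ∎

Fix $t$ and a real number $\theta$. Let $s=(1,-ie^{-i\theta})^\intercal/\sqrt2$, and let $F(z)$ be the entire function of $z=x+iy$ that equals $\hat\eta s$ on the real axis. Define

$$\Delta_\theta(z)=c^{-1}\det\Big(F,\ \tilde F,\ F',\ \widetilde{F'},\ \dots,\ F^{(n-1)},\ \widetilde{F^{(n-1)}}\Big),$$

where the tilde acts on the value at $z$. Half of the columns are holomorphic, and the other half are antiholomorphic.

**Proposition 2.2.** *The function $\log|\Delta_\theta|$ is subharmonic in $\mathbb C$. On the real axis,*

$$\Delta_\theta=\tau,\qquad\partial_y\log|\Delta_\theta|=\mathrm{Re}\,(e^{-i\theta}p). \tag{2.6}$$

*Proof.* For real $z$ we have $(F,\tilde F)=\hat\eta S$, where

$$S=\begin{pmatrix}s_1&-\bar s_2\\s_2&\bar s_1\end{pmatrix}\in SU(2).$$

Hence $\Delta_\theta=c^{-1}\det W=\tau$ there.

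Write $\Delta=\Delta_\theta$. Where $\Delta\neq0$, its columns form a basis of $\mathbb C^{2n}$. The span of the first $2n-2$ columns is invariant under the tilde map. Modulo this span, there are functions $\alpha,\beta$ with

$$F^{(n)}=\alpha F^{(n-1)}+\beta\,\widetilde{F^{(n-1)}},\qquad\widetilde{F^{(n)}}=-\bar\beta F^{(n-1)}+\bar\alpha\,\widetilde{F^{(n-1)}} .$$

When we differentiate $\Delta$, only the last two columns contribute. Therefore

$$\partial_z\Delta=\alpha\Delta,\qquad\partial_{\bar z}\Delta=\bar\alpha\Delta,\qquad\partial_z\partial_{\bar z}\Delta=(|\alpha|^2+|\beta|^2)\Delta .$$

It follows that

$$\partial_z\partial_{\bar z}\log|\Delta|=|\beta|^2\ge0,\qquad\partial_y\log|\Delta|=-2\,\mathrm{Im}\,\alpha .$$

The function $\log|\Delta|$ is upper semicontinuous, and the sub-mean value inequality is trivial at the zeros of $\Delta$. So it is subharmonic everywhere.

On the real axis, (2.5) gives $\alpha=s^\dagger ws=\frac12\big(m-i\,\mathrm{Re}\,(e^{-i\theta}p)\big)$. This proves (2.6). ∎

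## 3 Bounds for the solutions on the plane wave background

At a fixed time, let $z_j=x_j+iy_j$ be the zeros of $\tau$ with $y_j>0$, repeated according to multiplicity. Let $P[\cdot]$ denote the Poisson integral for the upper half-plane. We need two classical facts (see [17] and [21, Chapter III]).

**(F1)** Let $v$ be subharmonic for $y>0$ and upper semicontinuous for $y\ge0$. If $v\le\sigma y+M\log|z+i|+C$, then $v\le\sigma y+P[v]$. This is the Poisson majorization of the function $v-\sigma y-M\log|z+i|$, which is bounded above.

**(F2)** Let $f\not\equiv0$ be entire, with $|f|\le C(1+|z|)^Me^{\sigma|y|}$. Then $\log|f(x)|/(1+x^2)$ is integrable, and the zeros $z_j$ of $f$ in the upper half-plane satisfy $\sum y_j/(1+|z_j|^2)<\infty$. For $y>0$,

$$P[\log|f|]+\sigma_fy=\log|f(z)|+\sum_j\log\Big|\frac{z-\bar z_j}{z-z_j}\Big|,\qquad\sigma_f=\limsup_{y\to\infty}\frac{\log|f(iy)|}{y}.$$

**Theorem 3.1.** *Let all eigenvalues of $Q$ lie in $(0,2]$. Then, at every time and for all real $x$,*

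$$|p(x)|\le u(x):=\sum_j\frac{2y_j}{(x-x_j)^2+y_j^2}. \tag{3.1}$$

*If equality holds at one point, then $p=e^{i\theta}u$ for all $x$, with a constant $\theta$.*

*Proof.* Set

$$\kappa_k=\tfrac12\sqrt{4-q_k^2},\qquad\sigma=\sum_k2n_k\kappa_k. \tag{3.2}$$

The $k$-th block contributes $2n_k$ rows to $\hat\eta$. Their entries are sums of polynomials times $e^{\pm i\kappa_kx}$. Hence both $|\Delta_\theta|$ and $|\tau|=|c^{-1}\det W|$ are at most $C(1+|z|)^Me^{\sigma|y|}$.

By Proposition B.1(b), $\sigma_\tau=\sigma$. So (F2) gives

$$H:=P[\log\tau]+\sigma y=\log|\tau(z)|+\sum_j\log\Big|\frac{z-\bar z_j}{z-z_j}\Big|. \tag{3.3}$$

The zeros have no finite accumulation point and $\tau$ has no real zeros. The right hand side is therefore harmonic in a neighbourhood of the real axis. Since $\tau$ is real on that axis, $\partial_y\log|\tau|=0$ there. Thus $H=\log\tau$ and $\partial_yH=u$ on the real axis.

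By Proposition 2.2 and (F1), the subharmonic function $h=\log|\Delta_\theta|-H$ satisfies $h\le0$ for $y>0$. It vanishes for $y=0$ and is smooth near the real axis. Consequently,

$$0\ge\partial_yh\big|_{y=0}=\mathrm{Re}\,(e^{-i\theta}p)-u .$$

Since $\theta$ is arbitrary, (3.1) follows.

Suppose that equality holds at $x_0$, and choose $\theta=\arg p(x_0)$. Then $\partial_yh(x_0)=0$. The strong maximum principle and Hopf's lemma force $h\equiv0$. So $\mathrm{Re}\,(e^{-i\theta}p)=u$ for all $x$. Together with (3.1), this gives $p=e^{i\theta}u$. ∎

### 3.1 Akhmediev and Kuznetsov-Ma breathers

**Example 3.2.** For $n=1$, Proposition 2.1 gives

$$p=\frac{2(\bar\eta_1\eta_{2,x}-\eta_2\bar\eta_{1,x})}{|\eta_1|^2+|\eta_2|^2}.$$

We put $T=qt\sqrt{|q^2-4|}$ and work up to translations in $x$ and $t$.

Let $q=2\cos\varphi\in(0,2)$, so that $\sigma=2\sin\varphi$. Then $\eta=(\cosh\vartheta,\cosh(\vartheta+i\varphi))$ with $\vartheta=\frac12(i\sigma x-T)$. Writing $X=\sigma x+\varphi$, we find

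$$|p|=\frac{\sigma\sinh Y}{\cosh Y+\cos X},\qquad\cosh Y=\frac{\cosh T}{\cos\varphi},\quad Y>0 .$$

The zeros $z_j$ lie at $X=(2j+1)\pi+iY$, $j\in\mathbb Z$, and the expression for $|p|$ is their sum $u$. So the Akhmediev breather attains (3.1) identically. By (1.2), the Peregrine breather does too.

Let $q=2\cosh\varphi>2$ and $\omega=2\sinh\varphi>0$. Then $\eta=(\cosh\vartheta,\cosh(\vartheta+\varphi))$ with $\vartheta=\frac12(\omega x+iT)$. Writing $X=\omega x+\varphi$, we find

$$|p|=\frac{\omega\sin Y}{\cosh X-\cos Y},\qquad\cos Y=-\frac{\cos T}{\cosh\varphi},\quad0<Y<\pi. \tag{3.4}$$

The only zero of $\tau$ in the strip $0<y<\pi/\omega$ lies at $X=iY$. ∎

The mean deviation of an Akhmediev breather thus equals its wave number. For superpositions, the sum of the wave numbers is an upper bound.

**Proposition 3.3.** *Under the assumption of Theorem 3.1, at every time,*

$$\limsup_{L\to\infty}\frac1{2L}\int_{-L}^L|p|\,dx\le\sum_kn_k\sqrt{4-q_k^2}.$$

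*Proof.* Let $\phi\ge0$ be smooth and compactly supported, with $\phi\ge1$ on $[-1,1]$. As $y\downarrow0$, the quotient $(P[\phi]-\phi)/y$ converges to a function $\phi^\sharp$, and it is uniformly $O((1+x^2)^{-1})$. By (3.3) and the symmetry of the Poisson kernel,

$$\frac1L\int\phi(x/L)\,u\,dx=\sigma\int\phi\,dx+\frac1{L^2}\int\phi^\sharp(x/L)\log\tau\,dx .$$

The last term is at most a constant times $\int|\log\tau|\,(L^2+x^2)^{-1}dx$ in modulus. This tends to zero by (F2) and dominated convergence. Now apply (3.1) and let $\int\phi\,dx$ decrease to $2$. ∎

For the Kuznetsov-Ma breather the sum in (3.1) diverges. Formula (3.4) shows that the half-plane should be replaced by a strip.

**Proposition 3.4.** *Let $Q$ be diagonal with entries $q_k>2$. Suppose that $\lambda_k=M_k\omega/2$, where $\omega>0$ and the $M_k$ are positive integers of equal parity. Then*

$$|p|\le\sum_{0<y_j<\pi/\omega}\frac{\omega\sin\omega y_j}{\cosh\omega(x-x_j)-\cos\omega y_j},\qquad\int_{\mathbb R}|p|\,dx\le2\sum_{0<y_j<\pi/\omega}(\pi-\omega y_j).$$

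*Equality holds for $n=1$ and $M_1=1$.*

*Proof.* Let $Z=e^{\omega z}$ and $M=\max_kM_k$. After multiplication by $e^{M\omega z/2}$, the analytic continuation of $\hat\eta$ and all its derivatives become polynomials in $Z$. Hence $R=Z^{nM}\tau$ is a polynomial in $Z$, and $D=|Z|^{nM}\Delta_\theta$ is a polynomial in $Z$ and $\bar Z$. They agree for $Z>0$, and therefore for all real $Z$.

By Proposition 2.2, $\log|D|$ is subharmonic in the upper half of the $Z$-plane. Apply (F1) to it and (F2) to $R$, both with $\sigma=0$. With $Z_j=e^{\omega z_j}$, this gives

$$\log\Big|\frac{\Delta_\theta}{\tau}\Big|\le\sum_{0<y_j<\pi/\omega}\log\Big|\frac{Z-\bar Z_j}{Z-Z_j}\Big|\qquad\text{for }0<y<\pi/\omega .$$

Both sides vanish at $y=0$. Comparing their $y$-derivatives there, by means of (2.6), yields the first inequality. Integration yields the second. The case of equality is (3.4). ∎

Any commensurate $\lambda_k$ satisfy the hypothesis for a suitable $\omega$.

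### 3.2 The family of Peregrine breathers

Let $Q$ now be the $n\times n$ Jordan block with eigenvalue $2$, and put $N=n(n+1)/2$. By Proposition B.1(a), $\tau$ is a positive polynomial of degree $2N$ in $x$. So the sum in (3.1) has exactly $N$ terms.

**Theorem 3.5.** *For any rogue wave of order $n$, let $\mathcal A(t)=\int_{\mathbb R}|p(x,t)|\,dx$.*

*(a) $\mathcal A(t)\le\pi n(n+1)$ for all $t$. Equality always holds if $n=1$, and never holds if $n\ge2$.*

*(b) $\mathcal A(t)\to\pi n(n+1)$ as $t\to\pm\infty$.*

*(c) $\int_{\mathbb R}|p|^2dx\le2\pi n(n+1)$ for all $t$.*

*Proof.* (a) Each term of $u$ has integral $2\pi$. So Theorem 3.1 gives $\mathcal A\le2\pi N$. For $n=1$, equality follows from (1.2).

Suppose that $\mathcal A(t)=2\pi N$. Then $|p|=u$, and hence $p=e^{i\theta}u$. With $\gamma=-2\cos\theta$, equation (2.4) becomes

$$m_x=u^2-\gamma u .$$

As $x\to\infty$, we have $m_x\sim-2N/x^2$ and $u\sim2\sum_jy_j/x^2$. Therefore $\gamma=N/\sum_jy_j$. Integrating over $\mathbb R$ gives

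$$\int u^2dx=2\pi N\gamma=\frac{2\pi N^2}{\sum_jy_j}.$$

On the other hand, the square of the $j$-th term of $u$ has integral $2\pi/y_j$, and all cross terms are positive. If $N\ge2$, the Cauchy-Schwarz inequality then yields

$$\int u^2dx>\sum_j\frac{2\pi}{y_j}\ge\frac{2\pi N^2}{\sum_jy_j},$$

a contradiction.

(b) Substitute $x=|t|\xi$. By Proposition B.1(a) and Fatou's lemma,

$$\liminf_{t\to\pm\infty}\mathcal A(t)\ge\int_{\mathbb R}\frac{4N}{\xi^2+4}\,d\xi=2\pi N .$$

Part (a) gives the opposite bound.

(c) Integrating (2.4) gives $\int|p|^2dx=-2\int\mathrm{Re}\,p\,dx\le2\mathcal A$. ∎

Theorem 3.1 also constrains the positions of the poles.

**Proposition 3.6.** *Consider any rogue wave of order $n$.*

*(a) If $p(x,t)\ne0$, then $\tau$ has a zero in the closed disc with centre $x+i\rho$ and radius $\rho=N/|p(x,t)|$.*

*(b) There is a real $t_0$ such that, for all $t$,*

$$\frac1N\sum_jy_j(t)\ge\frac12\sqrt{1+16(t-t_0)^2}.$$

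*The right hand side is the height of the pole of a Peregrine breather peaking at $t_0$.*

*Proof.* (a) One of the $N$ terms in (3.1) is at least $1/\rho$. This means $|x-z_j|^2\le2\rho y_j$, which describes the disc.

(b) The function $p$ is a quotient of polynomials in $x$ and $t$. Its denominator $\tau$ has degree $2N$ in $x$ for every $t$. By (3.1), $p=C(t)x^{-2}+O(x^{-3})$ with $|C|\le2\sum_jy_j$, and this expansion may be differentiated.

Equation (2.4) gives $\mathrm{Re}\,C=-N$. The NLS equation reads $ip_t+p_{xx}+2m_x(1+p)=0$, so $C'=-4iN$. Hence $C=-N\big(1+4i(t-t_0)\big)$. ∎

## 4 Conclusions

In [5], the absence of real zeros of the Lyapunov determinant guarantees regularity. We have shown that, for the Peregrine and Akhmediev families and their superpositions, its complex zeros give a pointwise bound on the solution. For rogue waves the resulting area bound is optimal at every order and for every choice of parameters. The inequality (3.1) is a statement at fixed time, and its proof uses only the $x$-part of the linear system.

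Propositions 2.1 and 2.2 hold for all the spectral matrices of Section 2. The bounds, however, require a harmonic majorant, which we have found only for spectrum in $(0,2]$ and for commensurate single Kuznetsov-Ma breathers and their superpositions. Kuznetsov-Ma breathers with larger Jordan blocks or incommensurate decay rates are not covered, nor are non-real eigenvalues.

## Appendix A: An identity for the Lyapunov equation

**Proposition A.1.** *The matrix $K=(\hat\eta,\hat Q\hat\eta,\dots,\hat Q^{n-1}\hat\eta)$ is invertible. Moreover, there are $2\times2$ matrices $d_l$ with*

$$\sum_{l=0}^n\hat Q^l\hat\eta\,d_l=0,\qquad d_n=I,\qquad d_{n-1}=(\mathrm{tr}\,Q^\dagger)\,I-B .$$

*Proof.* Let $\chi(\lambda)=\det(\lambda I+Q^\dagger)=\sum_l\chi_l\lambda^l$. This is the characteristic polynomial of both $-Q^\dagger$ and $-\bar Q$. For $n\times n$ matrices define

$$\Phi(M_1,X,M_2)=\sum_{a,b\ge0,\ a+b<n}\chi_{a+b+1}\,M_1^aXM_2^b .$$

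Telescoping gives $\Phi(M_1,M_1Y-YM_2,M_2)=\chi(M_1)Y-Y\chi(M_2)$. By (2.2) and the Cayley-Hamilton theorem,

$$\Phi(Q,\eta\eta^\dagger,-Q^\dagger)=\chi(Q)\,\Omega. \tag{A.1}$$

Next, let $M$ be any matrix, let $\chi$ be its characteristic polynomial, and let $X$ be antisymmetric. We claim that $\Phi(M,X,M^\intercal)=0$. If $M$ is diagonal with distinct entries $\mu_j$, the off-diagonal entries of $\Phi$ are

$$X_{jk}\,\frac{\chi(\mu_j)-\chi(\mu_k)}{\mu_j-\mu_k}=0,$$

and the diagonal entries are $X_{jj}\chi'(\mu_j)=0$. The claim is invariant under $(M,X)\mapsto(GMG^{-1},GXG^\intercal)$ and is polynomial in $M$. So it holds in general.

We apply the claim to $M=-\bar Q$ and the antisymmetric matrix $X=-\bar\eta A\eta^\dagger$. Set

$$\Gamma_a=\sum_{b=0}^{n-1-a}\chi_{a+b+1}\,\eta^\dagger(-Q^\dagger)^b\quad(a<n),\qquad\Gamma_n=0 .$$

Together with (A.1), the claim gives

$$\sum_{a<n}\hat Q^a\hat\eta\,\Gamma_a=\begin{pmatrix}\chi(Q)\Omega\\0\end{pmatrix}. \tag{A.2}$$

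Since $Q$ and $-Q^\dagger$ have disjoint spectra, $\chi(Q)\Omega$ is invertible. So the range of $K$ contains $\mathbb C^n\oplus0$. This range is invariant under the tilde map, hence it also contains $0\oplus\mathbb C^n$. Thus $K$ is invertible.

Finally, $\chi(\hat Q)\hat\eta$ has upper block $\chi(Q)\eta$ and lower block $0$. By (A.2), the matrices $d_l=\chi_lI-\Gamma_l\Omega^{-1}\eta$ satisfy the required relation. Since $\chi_{n-1}=\mathrm{tr}\,Q^\dagger$ and $\Gamma_{n-1}=\eta^\dagger$, the coefficient $d_{n-1}$ is as stated. ∎

## Appendix B: Growth of the Lyapunov determinant

The *block Wronskian* of a $2r\times2$ matrix function $\Xi$ is $\det(\Xi,\partial_x\Xi,\dots,\partial_x^{r-1}\Xi)$.

**Proposition B.1.** *(a) Let $Q$ be the $n\times n$ Jordan block with eigenvalue $2$. Then $\tau$ has degree $2N=n(n+1)$ in $x$. For every real $\xi$,*

$$\lim_{t\to\pm\infty}|t|\,\big|p(|t|\xi,t)\big|=\frac{4N}{\xi^2+4}.$$

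*(b) Let all eigenvalues of $Q$ lie in $(0,2]$. Then $y^{-1}\log|\tau(iy)|\to\sigma$ as $y\to\infty$, with $\sigma$ given by (3.2).*

*Proof.* (a) The matrix $\mathcal N=\frac14Q^2-I$ is strictly lower triangular, with ones on its first subdiagonal. The general solution of (2.1) is

$$\eta_1=\sum_{l<n}\mathcal N^l\left(\frac{(x+iQt)^{2l+1}}{(2l+1)!}\,a+\frac{(x+iQt)^{2l}}{(2l)!}\,b\right),\qquad\eta_2=\tfrac12Q\eta_1+\eta_{1,x},$$

with constant vectors $a,b$. Our assumption on the first entry means $a_1\ne0$.

The $j$-th entries of $\eta_1$ and $\eta_2$ are polynomials in $(x,t)$ with the same top homogeneous part $a_1(x+2it)^{2j-1}/(2j-1)!$. Therefore

$$\hat\eta S_0=\begin{pmatrix}f&g\\-\bar g&\bar f\end{pmatrix},\qquad S_0=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}, \tag{B.1}$$

where the top part of $f_j$ is a non-zero multiple of $(x+2it)^{2j-1}$, and $\deg g_j<2j-1$.

The block Wronskian of (B.1) has degree at most

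$$2\sum_{j=1}^n(2j-1)-2\sum_{l=0}^{n-1}l=2N$$

in $x$. Up to a non-zero factor, its term of that degree is the square of the ordinary Wronskian of $x,x^3,\dots,x^{2n-1}$. That Wronskian is a non-zero multiple of $x^N$. By Proposition 2.1, $\tau$ has degree $2N$. This argument uses only the degrees of the entries of (B.1).

Now put $x=r\xi$ and $t=\pm r$, and divide the two rows of (B.1) with index $j$ by $r^{2j-1}$. As $r\to\infty$, the matrix converges together with all its $\xi$-derivatives. In the limit $g=0$, and $f_j$ is a non-zero multiple of $\zeta^{2j-1}$, where $\zeta=\xi\pm2i$.

The limiting block Wronskian does not vanish. So the top coefficient in the expansion of Proposition 2.1 converges as well:

$$r\,S_0^{-1}wS_0\longrightarrow\mathrm{diag}(N/\zeta,\ N/\bar\zeta).$$

By (2.5) with $\nu=0$, the eigenvalues of $w$ are $\frac12(m\pm i|p|)$. Hence $r|p|\to2N\,|\mathrm{Im}\,\zeta^{-1}|=4N/(\xi^2+4)$.

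(b) Consider a block with $q_k<2$. Its $2n_k$ rows in $\hat\eta$ form a matrix

$$e^{-i\kappa_kx}R_k^-(x)+e^{i\kappa_kx}R_k^+(x),$$

where $R_k^\pm$ are polynomial of degree less than $n_k$. Each summand solves the doubled linear system with $\hat Q_k=\mathrm{diag}(Q_k,-Q_k)$.

By that system, the constant row vectors annihilating $R_k^-$ identically form a $\hat Q_k$-invariant space. If this space were non-zero, it would contain a left eigenvector. Then the first row of the upper or of the lower half of $R_k^-$ would vanish, contradicting $c_+c_-\ne0$. So the $2n_k$ rows of $R_k^-$ are a basis of the two-component polynomial rows of degree less than $n_k$.

The determinant $\det W$ is a sum of polynomials times exponentials $e^{-i\sigma'x}$ with $\sigma'\le\sigma$. The term with $\sigma'=\sigma$ is the block Wronskian obtained by dropping all $R_k^+$. It suffices to show that this term is not identically zero.

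After a constant change of basis, the rows of the blocks with $q_k<2$ become $x^le^{-i\kappa_kx}(1,0)$ and $x^le^{-i\kappa_kx}(0,1)$, with $l<n_k$. They are annihilated by the operator

$$\mathcal L=\prod_{q_k<2}(\partial_x+i\kappa_k)^{n_k}.$$

Let $r$ be its order. By column operations we may replace $\partial_x^{r+l}$ with $\partial_x^l\mathcal L$. The determinant then splits into two factors.

The first factor is, up to sign, the square of the Wronskian of the functions $x^le^{-i\kappa_kx}$. It is a non-zero multiple of $e^{-i\sigma x}$.

The second factor is the block Wronskian of $\mathcal L$ applied to the rows of the block with eigenvalue $2$, or $1$ if there is no such block. Since $\mathcal L$ preserves the degrees of polynomials, this factor is a non-zero polynomial by the degree argument in (a). ∎

## References

[1] D. H. Peregrine, Water waves, nonlinear Schrödinger equations and their solutions, *J. Austral. Math. Soc. Ser. B* 25 (1983) 16–43.

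[2] N. Akhmediev, A. Ankiewicz and J. M. Soto-Crespo, Rogue waves and rational solutions of the nonlinear Schrödinger equation, *Phys. Rev. E* 80 (2009) 026601.

[3] P. Dubard, P. Gaillard, C. Klein and V. B. Matveev, On multi-rogue wave solutions of the NLS equation and positon solutions of the KdV equation, *Eur. Phys. J. Special Topics* 185 (2010) 247–258.

[4] Y. Ohta and J. Yang, General high-order rogue waves and their dynamics in the nonlinear Schrödinger equation, *Proc. R. Soc. A* 468 (2012) 1716–1740.

[5] O. Chvartatskyi and F. Müller-Hoissen, NLS breathers, rogue waves, and solutions of the Lyapunov equation for Jordan blocks, arXiv:1609.03391.

[6] L. Wang, C. Yang, J. Wang and J. He, The height of an $n$th-order fundamental rogue wave for the nonlinear Schrödinger equation, *Phys. Lett. A* 381 (2017) 1714–1718.

[7] M. Bertola and A. Tovbis, Maximum amplitudes of finite-gap solutions for the focusing Nonlinear Schrödinger Equation, arXiv:1601.00875.

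[8] B. Yang and J. Yang, Rogue wave patterns in the nonlinear Schrödinger equation, arXiv:2101.00383; see also arXiv:2309.01554.

[9] D. Bilman and P. D. Miller, Extreme superposition: high-order fundamental rogue waves in the far-field regime, arXiv:2103.00337.

[10] R. Conte, Explicit higher order rational rogue waves of the nonlinear Schrödinger equation, arXiv:2607.23151.

[11] A. Ankiewicz, P. A. Clarkson and N. Akhmediev, Rogue waves, rational solutions, the patterns of their zeros and integral relations, *J. Phys. A* 43 (2010) 122002.

[12] A. Ankiewicz and N. Akhmediev, Multi-rogue waves and triangular numbers, *Rom. Rep. Phys.* 69 (2017) 104.

[13] T. Y. Liu, T. L. Chiu, P. A. Clarkson and K. W. Chow, A connection between the maximum displacements of rogue waves and the dynamics of poles in the complex plane, *Chaos* 27 (2017) 091103.

[14] N. Derevianko, H.-J. Bungartz and F. Dietrich, Rational neural networks for tracking complex singularities of nonlinear PDEs, arXiv:2608.08134.

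[15] D.-J. Zhang, S.-M. Liu and X. Deng, The solutions of classical and nonlocal nonlinear Schrödinger equations with nonzero backgrounds: bilinearisation and reduction approach, arXiv:2209.04826.

[16] R. Hirota, *The Direct Method in Soliton Theory*, Cambridge University Press, 2004.

[17] B. Ya. Levin, *Lectures on Entire Functions*, American Mathematical Society, 1996.

[18] P. Borwein and T. Erdélyi, Sharp extensions of Bernstein's inequality to rational spaces, *Mathematika* 43 (1996) 413–423.

[19] M. N. Spijker, On a conjecture by LeVeque and Trefethen related to the Kreiss matrix theorem, *BIT* 31 (1991) 551–555.

[20] A. Perotti, A four dimensional Bernstein theorem, arXiv:1903.03068.

[21] P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.
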